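\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}
\newcommand{\vm}{\mathbf m}
\newcommand{\vg}{\mathbf g}
\newcommand{\vG}{\mathbf G}
\newcommand{\vq}{\mathbf q}
\newcommand{\T}{\mathbb T^3}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bS}{\mathbb S}
\newcommand{\D}{\mathrm d}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\Div}{\operatorname{div}}
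\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[Stationary compressible flows by a single limit passage]{Stationary solutions to the stochastic compressible Navier--Stokes system by a single limit passage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Breit, Feireisl, Hofmanov\'a and Maslowski proved that the three-dimensional isentropic Navier--Stokes system driven by multiplicative noise has a stationary martingale solution whenever $\gamma>\frac32$. We give a short proof of this theorem under the same hypotheses. The four layers of approximation are replaced by one, in which only the inertia and the force are mollified. Compactness of the density is obtained before the limit is taken, from an explicit estimate of time averages. The proof needs no artificial viscosity, artificial pressure, compensated compactness or oscillation defect measure, and it does not use the existence theory for the initial value problem.
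\end{abstract}

\keywords{Navier--Stokes system, compressible fluid, stochastic forcing, stationary solution}
\maketitle

\section{Introduction}

A randomly stirred viscous fluid is expected to settle into a regime whose statistics do not change in time. For planar incompressible flows this regime is described by an invariant measure, which is unique even for very degenerate noise \cite{HM}. In three dimensions weak solutions are not known to be unique, and one looks instead for solutions that are stationary as stochastic processes. In the incompressible case they were constructed by Flandoli and Gatarek \cite{FG}.

This paper concerns the compressible system
\begin{align}
\D\vr+\Div(\vr\vu)\dt&=0,\label{i1}\\
\D(\vr\vu)+\Div(\vr\vu\otimes\vu)\dt+\nabla p(\vr)\dt&=\Div\bS(\nabla\vu)\dt+\sum_{k\ge1}\vG_k(x,\vr,\vr\vu)\,\D W_k\label{i2}
\end{align}
for the density $\vr$ and the velocity $\vu$, where
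\begin{equation}\label{i3}
p(\vr)=a\vr^\gamma,\qquad
\bS(\nabla\vu)=\mu\Big(\nabla\vu+\nabla^t\vu-\frac23\Div\vu\,\mathbb I\Big)+\eta\Div\vu\,\mathbb I,\qquad a,\mu>0,\quad\eta\ge0.
\end{equation}
The deterministic theory of weak solutions is due to Lions \cite{Li} and, for $\gamma>\frac32$, to Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}; see \cite{LZ} for recent work on smaller exponents. Martingale solutions of the initial value problem were constructed by Breit and Hofmanov\'a \cite{BH}.

The existence of stationary solutions for $\gamma>\frac32$ is the main theorem of Breit, Feireisl, Hofmanov\'a and Maslowski \cite{BFHM}; see also \cite[Chapter 7]{BFHbook}. Their proof starts from an invariant measure of a system with four parameters: a cut-off, a Galerkin dimension, an artificial viscosity and an artificial pressure. The parameters are removed one at a time, with the help of the limit procedures of \cite{BH}. Each of the last two limits requires its own pressure estimate and its own proof of strong convergence of the density. A second approach, going back to It\^o and Nisio \cite{IN}, is to average the time shifts of one solution. It was carried out in \cite{BFH} for a hard sphere pressure, which keeps the density bounded, and in \cite{FFH} for deterministic flows with bounded energy.

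Our goal is to prove the theorem of \cite{BFHM} with one parameter and one limit. We average time shifts of solutions to the system
\begin{equation}\label{i4}
\begin{aligned}
\partial_t\vr+\Div(\vr\vu)&=0,\qquad\vv=J\vu,\\
\D J(\vr\vv)+J\Div(\vr\vv\otimes\vu)\dt+\nabla p(\vr)\dt&=\Div\bS(\nabla\vu)\dt+\sum_{k\ge1}J\vG_k(x,\vr,\vr\vv)\,\D W_k,
\end{aligned}
\end{equation}
where $J$ is a smooth cut-off to frequencies below $N$. The argument has three ingredients.

First, the high frequencies of $\vu$ solve a Stokes problem, so \eqref{i4} is a transport equation coupled to a finite-dimensional It\^o equation. It has global strong solutions. The equation of continuity, the pressure and the viscous stress are unchanged, and the momentum equation can be tested with any function. This is why no further layers are needed.

Second, one test function built from the heat semigroup gives both the pressure estimate and a quantitative form of the effective viscous flux identity.

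Third, we compare the entropy of the density with the entropy of its truncated and mollified version. The error made by truncating at height $L$ is absorbed by the pressure term, because the entropy variable $\log(L/\cdot)$ vanishes at $L$. This gives a modulus of continuity for the density directly. No weak limit of a nonlinear expression has to be introduced, and no limit equation has to be renormalized.

Many of the underlying ideas are known. Mollifying the convective term goes back to Leray \cite{Le}, and slaving the high modes to a Stokes problem is the idea behind approximate inertial manifolds \cite{FMT}. The high mode equation is a variant of the semi-stationary model of \cite[Chapter 8]{Li}, see also \cite{Sz}, and we solve it globally by the argument of \cite{BKM}. A different scheme without artificial viscosity, with five parameters and $\gamma\ge\frac95$, was proposed in \cite{CMZ}. The effective viscous flux, the associated commutator and the entropy $\vr\log\vr$ are due to Lions \cite{Li}. The use of truncations comes from \cite{FNP}, and the damping of oscillations over long times from \cite{FP}. Quantitative compactness with a logarithmic range of scales was introduced for compressible flows by Bresch and Jabin \cite{BJ}, and we write the transport commutator as in \cite{CET}. From \cite{BFHM} we take the idea of closing the pressure estimate with the balance for the square of the energy. To our knowledge, the scheme \eqref{i4} and the absorption argument of Section \ref{c} are new.

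Section \ref{m} contains the setting and the theorem. We solve \eqref{i4} in Section \ref{b}, bound the time averages in Section \ref{d}, and prove compactness of the density in Section \ref{c}. The limit $N\to\infty$ is taken in Section \ref{L}. The appendix collects the heat kernel estimates and the two probabilistic convergence theorems that we use.

\section{Mathematical framework}\label{m}

\subsection{Boundary conditions}

As in \cite{BFHM}, the fluid fills the cube $\mathcal O=[0,1]^3$ and satisfies the complete slip conditions $\vu\cdot\mathbf n=0$, $(\bS(\nabla\vu)\mathbf n)\times\mathbf n=0$ on $\partial\mathcal O$. These are encoded by Ebin's reflection \cite{Eb}. Let $\T=(\R/2\mathbb Z)^3$, and let $R_j$ change the sign of the $j$-th coordinate. We work on $\T$ and require
\begin{equation}\label{sym}
\vr(t,R_jx)=\vr(t,x),\qquad\vu(t,R_jx)=R_j\vu(t,x),\qquad j=1,2,3.
\end{equation}
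We also prescribe the mass
\begin{equation}\label{mass}
\int\vr(t,x)\dx=M_0,\qquad t\ge0.
\end{equation}
Integrals in $x$ are over $\T$. We write $\|\cdot\|_r$ for the norm of $L^r(\T)$, and $H^s=W^{s,2}(\T)$.

On the torus $\Div\bS(\nabla\vu)=\mu\Delta\vu+(\frac\mu3+\eta)\nabla\Div\vu$. On gradient fields this operator equals $\nu\Delta$, where $\nu=\frac43\mu+\eta$. A field satisfying \eqref{sym} has zero mean, so for such fields
\begin{equation}\label{korn}
\|\vu\|_{H^1}^2\le c\int\bS(\nabla\vu):\nabla\vu\dx.
\end{equation}

\subsection{Stochastic setting}

A stochastic basis $(\Omega,\mathfrak F,(\mathfrak F_t)_{t\ge0},\mathbb P)$ is always assumed complete and right-continuous. A cylindrical Wiener process is a sequence $W=(W_k)_{k\ge1}$ of independent $(\mathfrak F_t)$-Brownian motions. Its paths are continuous in the space $\mathfrak U_0$ of sequences with $\sum_k k^{-2}w_k^2<\infty$. The coefficients are $\vG_k(x,\rho,\vq)=\rho\,\vg_k(x,\rho,\vq)$, where $\vg_k\in C(\T\times[0,\infty)\times\R^3;\R^3)$,
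\begin{gather}
|\vg_k|+|\nabla_{\rho,\vq}\vg_k|\le\alpha_k,\qquad\sum_{k\ge1}\alpha_k^2=G<\infty,\label{g1}\\
\vG_k(R_jx,\rho,R_j\vq)=R_j\vG_k(x,\rho,\vq),\qquad j=1,2,3.\label{g2}
\end{gather}
We usually omit the argument $x$.

\subsection{Main result}

The following notions are those of \cite{BFHM}. Put $q=\frac{2\gamma}{\gamma+1}$, and note that $q>\frac65$ when $\gamma>\frac32$.

\begin{Definition}\label{D1}
A stochastic basis together with $[\vr,\vu,W]$ is a \emph{weak martingale solution} of \eqref{i1}--\eqref{i3} if the following holds for some $n>1$ and all $T>0$.
\begin{itemize}
\item $W$ is a cylindrical Wiener process on this basis.
\item $\vr\ge0$ and $\vr\vu$ are adapted and a.s.\ weakly continuous in time, $\vu\in L^2(\Omega\times(0,T);H^1)$, and
\begin{equation}\label{mom}
\E\Big[\sup_{[0,T]}\|\vr\|_\gamma^n+\sup_{[0,T]}\|\vr\vu\|_q^n+\Big(\int_0^T\|\vu\|_{H^1}^2\dt\Big)^n\Big]<\infty.
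\end{equation}
\item $(\vG_k(\vr,\vr\vu))_k$ is progressively measurable and lies in $L^2(\Omega\times(0,T);\ell^2(H^{-2}))$.
\item For all $\psi\in C^\infty(\T)$ and $\phi\in C^\infty(\T;\R^3)$, a.s., $\D\int\vr\psi\dx=\int\vr\vu\cdot\nabla\psi\dx\dt$ and
\[
\D\int\vr\vu\cdot\phi\dx=\int\Big[\big(\vr\vu\otimes\vu-\bS(\nabla\vu)\big):\nabla\phi+p(\vr)\Div\phi\Big]\dx\dt+\sum_k\int\vG_k(\vr,\vr\vu)\cdot\phi\dx\,\D W_k.
\]
\end{itemize}
The solution is \emph{stationary} if the law of
\[
\mathcal S_\tau[\vr,\vu,W]=[\vr(\tau+\cdot),\ \vu(\tau+\cdot),\ W(\tau+\cdot)-W(\tau)]
\]
on $L^1_{\rm loc}([0,\infty);L^\gamma)\times L^1_{\rm loc}([0,\infty);H^1)\times C([0,\infty);\mathfrak U_0)$ does not depend on $\tau\ge0$.
\end{Definition}

\begin{Theorem}[\cite{BFHM}]\label{T}
Let $\gamma>\frac32$ and $M_0>0$, and assume \eqref{g1}, \eqref{g2}. Then \eqref{i1}--\eqref{i3} has a stationary weak martingale solution satisfying \eqref{sym} and \eqref{mass}.
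\end{Theorem}

As in \cite{BFHM}, the solution that we construct is also renormalized and dissipative. The first property means that
\begin{equation}\label{ren}
\partial_tb(\vr)+\Div(b(\vr)\vu)=\big(b(\vr)-\vr b'(\vr)\big)\Div\vu
\end{equation}
in the sense of distributions, for all $b\in C^1[0,\infty)$ with $b'$ compactly supported. The second means that the energy $\mathcal E=\int\big[\frac{|\vr\vu|^2}{2\vr}+\frac a{\gamma-1}\vr^\gamma\big]\dx$ satisfies, for $0\le\psi\in C_c^\infty([0,\infty))$,
\begin{equation}\label{ei}
\begin{split}
-\int_0^\infty\psi'\mathcal E\dt+\int_0^\infty\psi\int\bS(\nabla\vu):\nabla\vu\dx\dt
&\le\psi(0)\mathcal E(0)+\frac12\sum_k\int_0^\infty\psi\int\vr|\vg_k|^2\dx\dt\\
&\quad+\sum_k\int_0^\infty\psi\int\vr\vu\cdot\vg_k\dx\,\D W_k.
\end{split}
\end{equation}

\section{Basic approximation}\label{b}

\subsection{Approximate field equations}

Fix a radial function $\chi\in C_c^\infty(\R^3;[0,1])$ with $\chi(0)=1$ and $\{\chi>0\}=\{|\xi|<1\}$. For $N\in\mathbb N$ let $J=J_N$ be the Fourier multiplier with symbol $\chi(\xi/N)$. It is the convolution with an approximate identity. Hence it is bounded on every $L^r$ and $H^s$ uniformly in $N$, and it tends to the identity strongly on $H^s$. Let $\Pi$ be the projection onto the frequencies $|\xi|<N$, and let $H_N=\Pi L^2(\T;\R^3)$. Then $J=J\Pi$, and $J$ is invertible on the finite-dimensional space $H_N$.

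We solve \eqref{i4} with $\vr(0)=M_0/8$ and $\vv(0)=0$. Our convention is $\Div(\vr\vv\otimes\vu)=\sum_j\partial_j(\vr u_j\vv)$. Apply $I-\Pi$ and $J^{-1}\Pi$ to the momentum equation and use the equation of continuity. We find that the momentum equation, together with $\vv=J\vu$, is equivalent to
\begin{gather}
\vu=J^{-1}\vv+\mathcal Kp(\vr),\qquad\mathcal K=\nu^{-1}\nabla\Delta^{-1}(I-\Pi),\label{high}\\
\Pi(\vr\,\D\vv)+\Pi(\vr\vu\cdot\nabla\vv)\dt=J^{-1}\Pi\big(\Div\bS(\nabla\vu)-\nabla p(\vr)\big)\dt+\sum_k\Pi\,\vG_k(\vr,\vr\vv)\,\D W_k,\label{low}
\end{gather}
with $\vv(t)\in H_N$.

\subsection{Regularity of the density}

In this subsection constants may depend on $N$ and $T$.

\begin{Lemma}\label{Lrho}
For every $\vw\in C([0,T];H_N)$ the problem
\[
\partial_t\vr+\Div(\vr\vu)=0,\qquad\vu=\vw+\mathcal Kp(\vr),\qquad\vr(0)=M_0/8
\]
has a unique positive solution $\vr=\vr[\vw]$ in $L^\infty(0,T;W^{1,4})\cap W^{1,\infty}(0,T;L^4)$. Moreover:
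\begin{itemize}
\item[(a)] $\vr$ and $1/\vr$ are bounded in terms of an upper bound for $\int_0^T\|\vw\|_2\dt$;
\item[(b)] $\|\vr[\vw](t)-\vr[\tilde\vw](t)\|_2\le c(R)\sup_{[0,t]}\|\vw-\tilde\vw\|_2$ if $\|\vw\|_2,\|\tilde\vw\|_2\le R$ on $[0,T]$.
\end{itemize}
\end{Lemma}

\begin{proof}
For a given $\vu\in L^\infty(0,T;W^{2,4})$ the equation of continuity is solved by characteristics, and it preserves positivity. Its solutions $\vr,\tilde\vr$ with velocities $\vu,\tilde\vu$ satisfy the usual estimates
\begin{align}
\frac{\D}{\D t}\|\vr\|_{W^{1,4}}&\le c\|\nabla\vu\|_\infty\|\vr\|_{W^{1,4}}+c\|\vr\|_\infty\|\nabla\Div\vu\|_4,\label{t1}\\
\frac{\D}{\D t}\|\vr-\tilde\vr\|_2&\le\|\Div\vu\|_\infty\|\vr-\tilde\vr\|_2+c\|\tilde\vr\|_{W^{1,4}}\|\vu-\tilde\vu\|_{H^1}.\label{t2}
\end{align}
They follow by differentiating the equation in $x$ and by subtracting the two equations, using $W^{1,4}\subset L^\infty$ and $H^1\subset L^4$.

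The operator $\mathcal K$ is bounded from $W^{1,4}$ to $W^{2,4}$ and from $L^2$ to $H^1$. Given a positive datum $\vr_0\in W^{1,4}$, consider the closed set of nonnegative $r\in C([0,t_0];L^2)$ with $\sup_t\|r\|_{W^{1,4}}\le2\|\vr_0\|_{W^{1,4}}$. Map $r$ to the solution with velocity $\vw+\mathcal Kp(r)$. By \eqref{t1} and \eqref{t2} this map is a contraction of the set into itself, for a time $t_0$ that depends only on upper bounds for $\|\vr_0\|_{W^{1,4}}$ and $\sup_t\|\vw\|_2$. So there is a local solution, and it continues as long as $\|\vr\|_{W^{1,4}}$ stays bounded.

Write $p=p(\vr)$. Since $\Div\vu=\Div\vw+\nu^{-1}(p-\Pi p)$,
\[
\frac1{\gamma-1}\frac{\D}{\D t}\int p\dx=-\int p\Div\vw\dx-\frac1\nu\|p-\Pi p\|_2^2\le c\|\vw\|_2\int p\dx.
\]
This bounds $\|p\|_1$, and therefore $\|\Pi p\|_\infty$. Along characteristics,
\[
\frac{\D}{\D t}\log\vr=-\Div\vw+\nu^{-1}\Pi p-\nu^{-1}p.
\]
As $p\ge0$, we obtain an upper bound for $\vr$. Then $p$ is bounded, and we obtain a lower bound. This proves (a).

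Put $y=e+\|\vr\|_{W^{1,4}}$. By (a), $\|\nabla\Div\vu\|_4\le c(R)y$. By Lemma \ref{LA}(d), $\|\nabla\vu\|_\infty\le c(R)\log y$. Hence \eqref{t1} gives $y'\le c(R)y\log y$, and the solution exists on $[0,T]$ with $y\le c(R)$. Finally, uniqueness and (b) follow from \eqref{t2} and Gronwall's lemma, because $\|\vu-\tilde\vu\|_{H^1}\le c(R)(\|\vw-\tilde\vw\|_2+\|\vr-\tilde\vr\|_2)$.
\end{proof}

\subsection{Basic energy estimates}

From now on $c$ does not depend on $N$. We put
\[
E=\int\Big[\frac12\vr|\vv|^2+\frac a{\gamma-1}\vr^\gamma\Big]\dx,\qquad D=\|\vu\|_{H^1}^2,\qquad
\av{f}=\frac1{2N}\,\E\int_0^{2N}f(t)\dt.
\]

\begin{Proposition}\label{Pex}
Problem \eqref{i4} with $\vr(0)=M_0/8$, $\vv(0)=0$ has a unique global solution with $\vv\in C([0,\infty);H_N)$ and $\vr=\vr[J^{-1}\vv]$. It is adapted to $W$ and satisfies \eqref{sym} and \eqref{mass}. Moreover,
\begin{equation}\label{en}
\D E+\int\bS(\nabla\vu):\nabla\vu\dx\dt\le\frac12\sum_k\int\vr|\vg_k|^2\dx\dt+\D M,\qquad
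\D M=\sum_k\int\vr\vv\cdot\vg_k\dx\,\D W_k,
\end{equation}
where $\vg_k=\vg_k(\vr,\vr\vv)$, and
\begin{equation}\label{en2}
\E E(t)\le c(1+t),\qquad\av{D}\le c,\qquad\av{ED}\le c(1+\av{E})<\infty.
\end{equation}
\end{Proposition}

\begin{proof}
Insert $\vr=\vr[J^{-1}\vv]$ and \eqref{high} into \eqref{low}. The operator $\vw\mapsto\Pi(\vr\vw)$ is invertible on $H_N$, and its inverse has norm at most $\|1/\vr\|_\infty$. So \eqref{low} takes the form
\[
\D\vv=\mathbf F\dt+\sum_k\Pi_\vr\vg_k\,\D W_k,
\]
where $\Pi_\vr$ is the orthogonal projection onto $H_N$ in $L^2(\vr\dx)$. By Lemma \ref{Lrho} and \eqref{g1}, the coefficients $\mathbf F\in H_N$ and $(\Pi_\vr\vg_k)_k\in\ell^2(H_N)$ are non-anticipating functionals of the path $\vv$. They are bounded and Lipschitz on bounded subsets of $C([0,T];H_N)$. Picard iteration and localization give a pathwise unique solution up to an explosion time $\zeta$; see \cite[Chapter IX, \S2]{RY}. The mass is conserved. By \eqref{g2} each reflection maps this solution to a solution with the same data, so uniqueness gives \eqref{sym}.

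Apply It\^o's formula to $\frac12\int\vr|\vv|^2\dx$. The term containing $\partial_t\vr$ cancels the convective term. Since $J^{-1}\vv=\Pi\vu$ and $(I-\Pi)(\Div\bS-\nabla p)=0$,
\[
\int\vv\cdot J^{-1}\Pi(\Div\bS-\nabla p)\dx=\int\vu\cdot(\Div\bS-\nabla p)\dx=-\int\bS:\nabla\vu\dx-\frac1{\gamma-1}\frac{\D}{\D t}\int p\dx.
\]
The It\^o correction is $\frac12\sum_k\int\vr|\Pi_\vr\vg_k|^2\dx\le\frac12\sum_k\int\vr|\vg_k|^2\dx$. This proves \eqref{en} on $[0,\zeta)$. By \eqref{g1} and \eqref{mass},
\begin{equation}\label{qv}
\sum_k\int\vr|\vg_k|^2\dx\le GM_0,\qquad\D[M]\le2GM_0E\dt.
\end{equation}

On $[0,\zeta\wedge T)$ the continuous local martingale $M$ is bounded below by $-E(0)-cT$, so it is a.s.\ bounded. By \eqref{en} and \eqref{korn}, $E$ and $\int_0^tD$ are a.s.\ bounded there too. Lemma \ref{Lrho}(a) with $\vw=\Pi\vu$ then bounds $\vr$ from below, and so the bound on $E$ controls $\vv$. Hence $\zeta=\infty$.

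Taking expectations in \eqref{en}, after localization, gives the first two bounds in \eqref{en2}. By It\^o's formula and \eqref{qv},
\[
\D E^2+2E\int\bS(\nabla\vu):\nabla\vu\dx\dt\le3GM_0E\dt+2E\,\D M,
\]
and the third bound follows in the same way.
\end{proof}

\section{Global-in-time estimates}\label{d}

Let $P_s=e^{s\Delta}$, and let $\Gamma_s$ be the heat kernel on $\R^3$, so that $P_sf(x)=\int_{\R^3}\Gamma_s(z)f(x-z)\,\D z$. We put
\[
\theta=\frac13-\frac1{2\gamma}\in\Big(0,\frac13\Big),\qquad Y=\av{\|\vr\|_\gamma D}.
\]
By \eqref{en2}, $Y$ is finite.

The approximate density is a Sobolev function of $(t,x)$ and is locally bounded above and away from zero. So the chain rule applies to every continuous, piecewise $C^1$ function $b$ on $(0,\infty)$. Writing $b$ for $b(\vr)$, we have
\begin{equation}\label{renN}
\partial_tb+\Div(b\vu)=h\Div\vu,\qquad h=b(\vr)-\vr b'(\vr).
\end{equation}
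The value given to $b'$ at a corner is irrelevant, since $\Div\vu=0$ a.e.\ on each level set of $\vr$.

\subsection{Effective viscous flux}

\begin{Lemma}\label{Lflux}
Suppose that $\|b\|_{1/\theta}+\|h\|_{1/\theta}\le B$ for all $t$, with a deterministic constant $B$. Then for $0<\ep\le1$,
\[
\Big|\av{\int\big(p(\vr)-\nu\Div\vu\big)(b-P_\ep b)\dx}\Big|\le cB\big(N^{-1/2}+\ep^{3\theta/2}\,Y\big).
\]
\end{Lemma}

\begin{proof}
Let $\phi=-\int_0^\ep\nabla P_sb\,\D s$ and $\Phi=J\phi$. Then $\phi$ is a gradient and $\Div\phi=b-P_\ep b$. Test the momentum equation in \eqref{i4} with $\phi$. The differentials involve only $\Pi\phi$, which is finite-dimensional, adapted and absolutely continuous in time. So the ordinary product rule gives
\begin{equation}\label{test}
\begin{split}
\D\int\vr\vv\cdot\Phi\dx&=\int(p-\nu\Div\vu)(b-P_\ep b)\dx\dt\\
&\quad+\int\vr\vv\cdot(\partial_t\Phi+\vu\cdot\nabla\Phi)\dx\dt+\sum_k\int\vG_k\cdot\Phi\dx\,\D W_k.
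\end{split}
\end{equation}
By Lemma \ref{LA}(a), $\|\Phi\|_\infty\le cB\int_0^1s^{-(1+3\theta)/2}\,\D s\le cB$. Hence the stochastic integral is a martingale. By \eqref{en2}, the left-hand side of \eqref{test} contributes at most $cBN^{-1}(\E E(2N))^{1/2}\le cBN^{-1/2}$ to the average.

Let $\kappa_s$ be the kernel of $JP_s$ on $\R^3$. By \eqref{renN},
\begin{gather*}
\partial_t\Phi+\vu\cdot\nabla\Phi=-\int_0^\ep\big[J\nabla P_s(h\Div\vu)+\mathbf C_s\big]\,\D s,\\
\mathbf C_s(x)=\int_{\R^3}\nabla^2\kappa_s(z)\big(\vu(x)-\vu(x-z)\big)\,b(x-z)\,\D z.
\end{gather*}
Let $\frac1r=\frac16+2\theta$. We use Lemma \ref{LA}(a) with $\frac1{r_0}=\frac12+\theta$, part (b) with $\frac1\ell=\frac16+\theta$, and part (c) with $\sigma=3\theta$. They give
\[
\|J\nabla P_s(h\Div\vu)\|_r+\|\mathbf C_s\|_r\le cB\,s^{3\theta/2-1}\|\vu\|_{H^1}.
\]
Since $\frac1\gamma+\frac16+\frac1r=1$ and $\|\vv\|_6\le c\|\vu\|_{H^1}$, we conclude that
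\[
\Big|\int\vr\vv\cdot(\partial_t\Phi+\vu\cdot\nabla\Phi)\dx\Big|\le cB\,\ep^{3\theta/2}\|\vr\|_\gamma D.
\]
Now integrate \eqref{test} over $(0,2N)$ and take expectations.
\end{proof}

\subsection{Pressure and energy}

\begin{Proposition}\label{Pest}
With $n=1+\theta/\gamma$ we have $\av{\int\vr^{\gamma+\theta}\dx}+Y+\av{E^n}\le c$.
\end{Proposition}

\begin{proof}
Apply Lemma \ref{Lflux} with $b=\vr^\theta$, $\ep=1$ and $B=2M_0^\theta$. By \eqref{mass}, $\|b\|_2+\|P_1b\|_\infty\le c$. Hence
\[
\av{\int\vr^{\gamma+\theta}\dx}\le c\Big(1+Y+\av{\int\vr^\gamma\dx}\Big).
\]
The right-hand side is finite, and Young's inequality gives $\av{\int\vr^{\gamma+\theta}\dx}\le c(1+Y)$. Also
\begin{equation}\label{kin}
\int\vr|\vv|^2\dx\le\|\vr\|_{3/2}\|\vv\|_6^2\le c\|\vr\|_\gamma D.
\end{equation}
Thus $\av{E}\le c(1+Y)$, and $\av{ED}\le c(1+Y)$ by \eqref{en2}. Since $\|\vr\|_\gamma\le cE^{1/\gamma}$, H\"older's inequality yields
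\[
Y\le c\av{ED}^{1/\gamma}\av{D}^{1-1/\gamma}\le c(1+Y)^{1/\gamma}.
\]
So $Y\le c$, and therefore $\av{\int\vr^{\gamma+\theta}\dx}+\av{ED}\le c$.

Finally, $(\int\vr^\gamma\dx)^n\le c\int\vr^{\gamma+\theta}\dx$. By \eqref{kin} and $1+\theta<\gamma$ we also have $(\int\vr|\vv|^2\dx)^n\le cE^{(1+\theta)/\gamma}D\le c(1+E)D$. Hence $\av{E^n}\le c$.
\end{proof}

\section{Compactness of the density}\label{c}

\begin{Proposition}\label{Pcomp}
Let $\alpha=\frac1{14(\gamma+1)}$. For all $N\ge1$ and $0<\delta\le\frac14$,
\[
\av{\|\vr-P_\delta\vr\|_1}\le c\,\lambda^\alpha,\qquad\text{where}\quad\lambda=\frac1N+\frac1{|\log\delta|}.
\]
\end{Proposition}

\begin{proof}
Let $L\ge2$, to be chosen at the end; the constants $c$ do not depend on $L$. Note that $\lambda\le2$. In \eqref{renN} we take
\[
b=\min\{\max\{\vr,L^{-1}\},L\},\qquad h=L\,\mathbf 1_{\{\vr\ge L\}}+L^{-1}\mathbf 1_{\{\vr\le1/L\}}.
\]

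\emph{Step 1: choice of a scale.} The energy identity for the heat equation gives $\int_0^\infty\av{\|\nabla P_sb\|_2^2}\D s\le4L^2$. Since $\int_\delta^{\sqrt\delta}\D s/s=\frac12|\log\delta|$, there is a deterministic $\ep\in[\delta,\sqrt\delta]$ such that $\beta=P_\ep b$ satisfies
\begin{equation}\label{scale}
\ep\av{\|\nabla\beta\|_2^2}\le8L^2\lambda.
\end{equation}
Note that $L^{-1}\le\beta\le L$. We shall estimate the finite quantity
\begin{equation}\label{A}
\begin{split}
A&=\av{\int p\,(b-P_{2\ep}b)\dx}\\
&=\frac12\av{\int\!\!\int_{\R^3}\Gamma_{2\ep}(z)\,[p(x)-p(x-z)]\,[b(x)-b(x-z)]\,\D z\dx}.
\end{split}
\end{equation}
The last integrand is nonnegative, because $p$ and $b$ are nondecreasing functions of $\vr$. We have $\ep^{3\theta/2}\le\delta^{3\theta/4}\le c\lambda^{1/2}$. So Lemma \ref{Lflux} with $B=cL$ and Proposition \ref{Pest} give
\begin{equation}\label{A1}
A\le\nu\av{\int(b-P_{2\ep}b)\Div\vu\dx}+cL\lambda^{1/2}.
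\end{equation}

\emph{Step 2: two entropy balances.} The function $\vr\mapsto\vr\log(L/b(\vr))+b(\vr)$ is $C^1$, with derivative $\log(L/b(\vr))$. So the equation of continuity gives
\[
\int b\Div\vu\dx=\frac{\D}{\D t}\int\Big[\vr\log\frac Lb+b\Big]\dx.
\]
Next, apply $P_\ep$ to \eqref{renN}:
\[
\partial_t\beta+\Div(\beta P_\ep\vu)=P_\ep(h\Div\vu)+\Div\mathbf r,\qquad\mathbf r=\beta P_\ep\vu-P_\ep(b\vu).
\]
Multiply this by $\log(\beta/L)$ and integrate. We have $\int\Div(\beta P_\ep\vu)\log(\beta/L)\dx=\int P_{2\ep}b\,\Div\vu\dx$ and $\int\beta\dx=\int b\dx$. Combining the two balances, we obtain
\begin{equation}\label{ent}
\begin{split}
\int(b-P_{2\ep}b)\Div\vu\dx&=\frac{\D}{\D t}\int\Big[\vr\log\frac Lb-\beta\log\frac L\beta\Big]\dx\\
&\quad+\int\frac{\nabla\beta}\beta\cdot\mathbf r\dx+\int h\,P_\ep\Big(\log\frac L\beta\Big)\Div\vu\dx.
\end{split}
\end{equation}
The integral under the time derivative is bounded by $cL^2$. So the average of the first term on the right is at most $cL^2/N$. For the second term, write
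\[
\mathbf r(x)=\int_{\R^3}\Gamma_\ep(z)\,b(x-z)\big(P_\ep\vu(x)-\vu(x-z)\big)\,\D z.
\]
By Lemma \ref{LA}(b) with $\ell=2$, $\|\mathbf r\|_2\le cL\sqrt\ep\,\|\vu\|_{H^1}$. By \eqref{scale} and $\av{D}\le c$, the average of the second term is at most $cL^3\lambda^{1/2}$.

\emph{Step 3: absorbing the truncation error.} On $[L^{-1},L]$ the convex function $\log(L/\cdot)$ lies below its chord. Hence $0\le\log(L/\beta)\le3L^{-1}(\log L)(L-\beta)$, and so
\[
0\le h\,P_\ep\Big(\log\frac L\beta\Big)\le3\log L\,\Big(\mathbf 1_{\{\vr\ge L\}}P_{2\ep}(L-b)+\frac1L\Big).
\]
Suppose that $\vr(x)\ge L$. If $b(y)<L$, then $\vr(y)\le b(y)$, and so $p(x)-p(y)\ge aL^{\gamma-1}(L-b(y))$. Therefore, for every $y$,
\[
[p(x)-p(y)]\,[b(x)-b(y)]\ge aL^{\gamma-1}(L-b(y))^2.
\]
Jensen's inequality and \eqref{A} now give
\[
\av{\int\mathbf 1_{\{\vr\ge L\}}\big|P_{2\ep}(L-b)\big|^2\dx}\le\frac2aL^{1-\gamma}A.
\]
We bound the last term of \eqref{ent} by the Cauchy--Schwarz inequality and $\av{D}\le c$, and return to \eqref{A1}:
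\[
A\le c\log L\,\big(L^{(1-\gamma)/2}A^{1/2}+L^{-1}\big)+cL^3\lambda^{1/2}.
\]
Since $\gamma>\frac32$, Young's inequality gives $A\le c(L^{-1/2}+L^3\lambda^{1/2})$. We choose $L=2+\lambda^{-1/7}$ and obtain $A\le c\lambda^{1/14}$.

\emph{Step 4: conclusion.} For all $x,y$ we have $[p(x)-p(y)][b(x)-b(y)]\ge a|b(x)-b(y)|^{\gamma+1}$. By \eqref{A} and Jensen's inequality, $\av{\|b-P_{2\ep}b\|_{\gamma+1}^{\gamma+1}}\le\frac2aA$. By Plancherel's identity, $\|b-P_sb\|_2$ is nondecreasing in $s$. Hence
\[
\av{\|b-P_\delta b\|_1}\le c\av{\|b-P_{2\ep}b\|_2}\le cA^{1/(\gamma+1)}\le c\lambda^\alpha.
\]
It remains to note that $P_\delta$ is a contraction on $L^1$ and that
\[
\av{\|\vr-b\|_1}\le\frac8L+L^{1-\gamma}\av{\int\vr^\gamma\dx}\le cL^{-1/2}\le c\lambda^{1/14}.\qedhere
\]
\end{proof}

\section{The limit $N\to\infty$}\label{L}

We now prove Theorem \ref{T}, together with \eqref{ren} and \eqref{ei}.

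\subsection{Random time shifts and tightness}

Let $\vartheta$ be an $\mathfrak F_0$-measurable random variable, uniformly distributed on $[0,1]$. It is independent of $W$, and hence of the solutions from Proposition \ref{Pex}. For the $N$-th solution put
\[
X_N=[\vr_N,\vm_N,\vu_N,W_N]=\mathcal S_{N\vartheta}[\vr,\vr\vv,\vu,W],\qquad\vv_N=J_N\vu_N,
\]
where the momentum is shifted in the same way as the density. Then $W_N$ is a cylindrical Wiener process for the filtration $(\mathfrak F_{N\vartheta+t})_{t\ge0}$, and $X_N$ satisfies \eqref{i4} and \eqref{en}. We denote its energy by $E_N$. Comparing the laws of $N\vartheta$ and $N\vartheta+\tau$, we see that
\begin{equation}\label{shift}
|\E F(\mathcal S_\tau X_N)-\E F(X_N)|\le\frac{2\tau}N\sup|F|
\end{equation}
for every bounded measurable $F$.

Let $T\le N$. If $f\ge0$ is a function of the unshifted solution, then $\E f(N\vartheta)\le2\av{f}$ and $\E\int_0^Tf(N\vartheta+t)\dt\le2T\av{f}$. Proposition \ref{Pest} therefore bounds $\E E_N(0)^n$ and $\E\int_0^TE_N\dt$. As $n\le2$, we deduce from \eqref{en}, \eqref{qv} and the Burkholder--Davis--Gundy inequality that
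\begin{equation}\label{unif}
\E\Big[\sup_{[0,T]}E_N^n+\Big(\int_0^T\|\vu_N\|_{H^1}^2\dt\Big)^n+\int_0^T\!\!\int\vr_N^{\gamma+\theta}\dx\dt\Big]\le c(T).
\end{equation}
Note also that $\|\vr_N\|_\gamma+\|\vm_N\|_q\le c(1+E_N)$.

We claim that the laws of $X_N$ are tight on
\[
\mathcal X=C([0,\infty);H^{-1})\times C([0,\infty);H^{-1})\times\big(L^2_{\rm loc}([0,\infty);H^1),\text{weak}\big)\times C([0,\infty);\mathfrak U_0),
\]
where spaces of continuous functions carry the topology of locally uniform convergence. For the last two components this is clear. Since $\gamma>q>\frac65$, the balls of $L^\gamma$ and $L^q$ are compact in $H^{-1}$. Moreover,
\[
\|\vr_N\vu_N\|_1+\|\vm_N\otimes\vu_N\|_1\le c(1+E_N)\|\vu_N\|_{H^1}.
\]
So by \eqref{unif} the drifts of $\vr_N$ and $J_N\vm_N$ in \eqref{i4} are bounded in probability in $L^2(0,T;H^{-3})$. Since $\|\vG_k\|_1\le\alpha_kM_0$, Kolmogorov's criterion bounds the stochastic integral in probability in $C^{1/3}([0,T];H^{-3})$. By the Arzel\`a--Ascoli theorem, $\vr_N$ and $J_N\vm_N$ are tight in $C([0,T];H^{-1})$. Finally, $J_N\to I$ uniformly on compact subsets of $H^{-1}$. Hence $\vm_N-J_N\vm_N\to0$ in probability in this Polish space, and $\vm_N$ is tight as well.

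We apply Theorem \ref{TJ}. Passing to a subsequence and to a new probability space, we may assume that
\[
X_N\to X=[\vr,\vm,\vu,W]\quad\text{in }\mathcal X,\quad\text{a.s.}
\]
From here on $\vr$, $\vu$, $W$ denote the limits. We equip each of $X_N$ and $X$ with the usual augmentation of the filtration that it generates. The increments of $W_N$ after time $t$ are independent of $X_N|_{[0,t]}$, and this property passes to the limit. So $W_N$ and $W$ are cylindrical Wiener processes for these filtrations. Relations \eqref{i4} and \eqref{en} still hold, because the joint law of an It\^o integral with its integrand and integrator is determined by the law of the latter two.

The limit satisfies $\vr\ge0$, \eqref{sym} and \eqref{mass}. By \eqref{unif}, lower semicontinuity and Fatou's lemma, it satisfies \eqref{mom} with $\vm$ in place of $\vr\vu$. In particular, $\vr$ and $\vm$ are weakly continuous and predictable with values in $L^\gamma$ and $L^q$.

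\subsection{Strong convergence}

For fixed $\delta$ we have $P_\delta\vr_N\to P_\delta\vr$ in $L^1(\Omega\times(0,T)\times\T)$, by \eqref{mass} and dominated convergence. So Proposition \ref{Pcomp} gives
\[
\limsup_{N\to\infty}\E\int_0^T\|\vr_N-\vr\|_1\dt\le c(T)|\log\delta|^{-\alpha}+\E\int_0^T\|P_\delta\vr-\vr\|_1\dt.
\]
The right-hand side tends to zero with $\delta$. In view of the last bound in \eqref{unif}, $\vr_N\to\vr$ in $L^\gamma(\Omega\times(0,T)\times\T)$. Along a further subsequence, a.s.\ and for every $T$,
\begin{equation}\label{s1}
\vr_N\to\vr\quad\text{in }L^\gamma((0,T)\times\T).
\end{equation}

We now argue pathwise. Both $\vu_N$ and $\vv_N$ converge to $\vu$ weakly in $L^2(0,T;H^1)$, while $\vr_N$ and $\vm_N$ converge strongly in $C([0,T];H^{-1})$. Hence $\vm=\vr\vu$ and, in the sense of distributions,
\begin{equation}\label{s2}
\vr_N\vu_N\to\vr\vu,\qquad\vm_N\otimes\vu_N\to\vr\vu\otimes\vu.
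\end{equation}
For the same reason $\int_0^T\!\int\vr_N|\vv_N|^2\dx\dt\to\int_0^T\!\int\vr|\vu|^2\dx\dt$. By \eqref{s1}, $\sqrt{\vr_N}\,\vv_N\to\sqrt\vr\,\vu$ in the sense of distributions. Since the $L^2$ norms converge,
\begin{equation}\label{s3}
\sqrt{\vr_N}\,\vv_N\to\sqrt\vr\,\vu\quad\text{in }L^2((0,T)\times\T),\qquad\text{and so}\qquad\vm_N\to\vr\vu\quad\text{in }L^2(0,T;L^1).
\end{equation}
The functions $\vg_k(\vr_N,\vm_N)$ are bounded by $\alpha_k$ and converge in measure to $\vg_k(\vr,\vr\vu)$. By dominated convergence,
\begin{equation}\label{s4}
\begin{aligned}
\big(\vG_k(\vr_N,\vm_N)\big)_k&\to\big(\vG_k(\vr,\vr\vu)\big)_k,\\
\big(\vm_N\cdot\vg_k(\vr_N,\vm_N)\big)_k&\to\big(\vr\vu\cdot\vg_k(\vr,\vr\vu)\big)_k
\end{aligned}
\qquad\text{in }L^2(0,T;\ell^2(L^1)).
\end{equation}

\subsection{The limit equations and stationarity}

Test \eqref{i4} with smooth functions $\psi$ and $\phi$ of $x$, and integrate over $(0,t)$. We have $J_N\phi\to\phi$ in $C^\infty(\T)$. The deterministic terms converge by \eqref{s1} and the argument for \eqref{s2}. The stochastic integral converges by \eqref{s4} and Lemma \ref{LD}. So the equations of Definition \ref{D1} hold for a.e.\ $t$, and by continuity for all $t$. The condition on the noise coefficients in that definition follows from the predictability of $[\vr,\vm]$ and $\|\vG_k\|_1\le\alpha_kM_0$. Thus $[\vr,\vu,W]$ is a weak martingale solution.

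The map $\mathcal S_\tau$ is continuous on $\mathcal X$. So \eqref{shift} gives $\E F(\mathcal S_\tau X)=\E F(X)$ whenever $F$ is a bounded continuous function of finitely many integrals of $X$ against smooth test functions compactly supported in time. These integrals generate the Borel $\sigma$-algebra of the Polish space in Definition \ref{D1}. Hence the solution is stationary. This proves Theorem \ref{T}.

It remains to check the two additional properties. Equation \eqref{ren} follows from \eqref{renN} and \eqref{s1}. By \eqref{s1} and \eqref{s3}, $E_N\to\mathcal E$ in $L^1_{\rm loc}[0,\infty)$ a.s. So for some $t_0>0$ and along a subsequence, $E_N(t_0)\to\mathcal E(t_0)$ a.s. Multiply \eqref{en} by $\psi(\cdot-t_0)$ and integrate over $(t_0,\infty)$. We pass to the limit using \eqref{s1}, \eqref{s4}, Lemma \ref{LD} and the weak lower semicontinuity of the dissipation. This gives \eqref{ei} for $\mathcal S_{t_0}X$, and we replace $X$ by this shift. \qed

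\begin{Remark}
By Proposition \ref{Pcomp} and stationarity, the solution also satisfies $\E\|\vr(t)-P_\delta\vr(t)\|_1\le c|\log\delta|^{-\alpha}$ for all $t\ge0$ and $0<\delta\le\frac14$.
\end{Remark}

\appendix
\section{Auxiliary results}

\begin{Lemma}\label{LA}
The following estimates hold with constants independent of $N$ and of $s\in(0,1]$.
\begin{itemize}
\item[(a)] $\|\nabla P_sf\|_r\le c\,s^{-\frac12-\frac32(\frac1{r_0}-\frac1r)}\|f\|_{r_0}$ for $1\le r_0\le r\le\infty$.
\item[(b)] $\|f-f(\cdot-z)\|_\ell\le c|z|^{\frac3\ell-\frac12}\|f\|_{H^1}$ for $2\le\ell\le6$ and $z\in\R^3$.
\item[(c)] The kernel $\kappa_s$ of $J_NP_s$ satisfies $\int_{\R^3}|z|^\sigma|\nabla^2\kappa_s(z)|\,\D z\le c\,s^{\sigma/2-1}$ for $0\le\sigma\le1$.
\item[(d)] $\|\nabla^2\Delta^{-1}f\|_\infty\le c(1+\|f\|_\infty)\log(e+\|\nabla f\|_4)$ for $f\in W^{1,4}$ with zero mean.
\end{itemize}
\end{Lemma}

\begin{proof}
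Part (a) is Young's inequality for the heat kernel. Part (b) follows by interpolation between $\ell=2$ and $\ell=6$.

For (c), put $d=\max\{\sqrt s,1/N\}$. The symbol $\chi(\xi/N)e^{-s|\xi|^2}$ equals $\Psi(d\xi)$, where $\Psi(\xi)=\chi(\xi/(dN))e^{-s|\xi|^2/d^2}$. Both $1/(dN)$ and $s/d^2$ are at most $1$, and one of them equals $1$. So $\Psi$ stays in a bounded subset of the Schwartz space. By scaling, the integral is at most $c\,d^{\sigma-2}\le c\,s^{\sigma/2-1}$.

For (d), write $\nabla^2\Delta^{-1}f=-\int_0^\infty\nabla^2P_sf\,\D s$. For all $s>0$,
\[
\|\nabla^2P_sf\|_\infty\le c\min\big\{s^{-7/8}\|\nabla f\|_4,\ s^{-1}e^{-s}\|f\|_\infty\big\}.
\]
Split the integral at $s=(e+\|\nabla f\|_4)^{-8}$.
\end{proof}

\begin{Theorem}[{\cite[Theorem 2]{Ja}}]\label{TJ}
Let $\mathcal X$ be a topological space on which countably many continuous functions separate points. Every tight sequence of laws on $\mathcal X$ has a subsequence that is realized by almost surely convergent random variables on one probability space.
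\end{Theorem}

\begin{Lemma}[{\cite[Lemma 2.1]{DGT}}]\label{LD}
Let $W_N$ and $W$ be cylindrical Wiener processes on one probability space, each with its own filtration. Let $f_N$ and $f$ be predictable for the respective filtrations, with paths in $L^2(0,T;\ell^2)$. Suppose that $W_N\to W$ in $C([0,T];\mathfrak U_0)$ and $f_N\to f$ in $L^2(0,T;\ell^2)$, both in probability. Then $\int_0^\cdot f_N\,\D W_N\to\int_0^\cdot f\,\D W$ in $L^2(0,T)$ in probability.
\end{Lemma}

\begin{thebibliography}{99}

\bibitem{BKM} J.~T. Beale, T. Kato, A. Majda, Remarks on the breakdown of smooth solutions for the 3-D Euler equations, \emph{Comm. Math. Phys.} 94 (1984), 61--66.

\bibitem{BFHbook} D. Breit, E. Feireisl, M. Hofmanov\'a, \emph{Stochastically Forced Compressible Fluid Flows}, De Gruyter, Berlin, 2018.

\bibitem{BFH} D. Breit, E. Feireisl, M. Hofmanov\'a, On the long-time behavior of compressible fluid flows excited by random forcing, \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 41 (2024), 961--993.

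\bibitem{BFHM} D. Breit, E. Feireisl, M. Hofmanov\'a, B. Maslowski, Stationary solutions to the compressible Navier--Stokes system driven by stochastic forces, \emph{Probab. Theory Related Fields} 174 (2019), 981--1032; arXiv:1703.03177.

\bibitem{BH} D. Breit, M. Hofmanov\'a, Stochastic Navier--Stokes equations for compressible fluids, \emph{Indiana Univ. Math. J.} 65 (2016), 1183--1250.

\bibitem{BJ} D. Bresch, P.-E. Jabin, Global existence of weak solutions for compressible Navier--Stokes equations: thermodynamically unstable pressure and anisotropic viscous stress tensor, \emph{Ann. of Math.} 188 (2018), 577--684.

\bibitem{CMZ} N. Chaudhuri, P.~B. Mucha, E. Zatorska, A new construction of weak solutions to compressible Navier--Stokes equations, arXiv:2211.12189.

\bibitem{CET} P. Constantin, W. E, E.~S. Titi, Onsager's conjecture on the energy conservation for solutions of Euler's equation, \emph{Comm. Math. Phys.} 165 (1994), 207--209.

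\bibitem{DGT} A. Debussche, N. Glatt-Holtz, R. Temam, Local martingale and pathwise solutions for an abstract fluids model, \emph{Phys. D} 240 (2011), 1123--1144.

\bibitem{Eb} D.~G. Ebin, Viscous fluids in a domain with frictionless boundary, in \emph{Global Analysis -- Analysis on Manifolds}, Teubner, Leipzig, 1983, 93--110.

\bibitem{FFH} F. Fanelli, E. Feireisl, M. Hofmanov\'a, Ergodic theory for energetically open compressible fluid flows, arXiv:2006.02278.

\bibitem{FNP} E. Feireisl, A. Novotn\'y, H. Petzeltov\'a, On the existence of globally defined weak solutions to the Navier--Stokes equations, \emph{J. Math. Fluid Mech.} 3 (2001), 358--392.

\bibitem{FP} E. Feireisl, H. Petzeltov\'a, Asymptotic compactness of global trajectories generated by the Navier--Stokes equations of a compressible fluid, \emph{J. Differential Equations} 173 (2001), 390--409.

\bibitem{FG} F. Flandoli, D. Gatarek, Martingale and stationary solutions for stochastic Navier--Stokes equations, \emph{Probab. Theory Related Fields} 102 (1995), 367--391.

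\bibitem{FMT} C. Foias, O. Manley, R. Temam, Modelling of the interaction of small and large eddies in two dimensional turbulent flows, \emph{RAIRO Mod\'el. Math. Anal. Num\'er.} 22 (1988), 93--118.

\bibitem{HM} M. Hairer, J.~C. Mattingly, Ergodicity of the 2D Navier--Stokes equations with degenerate stochastic forcing, \emph{Ann. of Math.} 164 (2006), 993--1032.

\bibitem{IN} K. It\^o, M. Nisio, On stationary solutions of a stochastic differential equation, \emph{J. Math. Kyoto Univ.} 4 (1964), 1--75.

\bibitem{Ja} A. Jakubowski, The almost sure Skorokhod representation for subsequences in nonmetric spaces, \emph{Theory Probab. Appl.} 42 (1998), 167--174.

\bibitem{Le} J. Leray, Sur le mouvement d'un liquide visqueux emplissant l'espace, \emph{Acta Math.} 63 (1934), 193--248.

\bibitem{Li} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models}, Oxford University Press, 1998.

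\bibitem{LZ} Y. Liu, P. Zhang, Compactness from fractional momentum bounds and weak solutions of the compressible Navier--Stokes equations, arXiv:2611.27830.

\bibitem{RY} D. Revuz, M. Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.

\bibitem{Sz} M. Szlenk, Weak solutions for the Stokes system for compressible fluids with general pressure, arXiv:2103.08726.

\end{thebibliography}

\end{document}
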